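\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimH}{dim_{H}}

\title[Large intersections for $\lambda$-expansions]{An elementary proof of the
Persson--Reeve theorem on $\boldsymbol{\lambda}$-expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_\lambda(\alpha)$ be the set of points that lie within $2^{-\alpha n}$ of
a sum $\sum_{i=1}^n\omega_i\lambda^i$, $\omega_i\in\{0,1\}$, for infinitely many
$n$. We give a short proof of the theorem of Persson and Reeve on the dimension
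and the large intersection properties of these sets, and of their bound on the
dimension of the set of exceptional $\lambda$. Both the typical and the uniform
lower bound follow from one criterion concerning finite sets. We also prove by
hand the transversality property on $[\frac12,\frac23]$, for which the original
argument relies on a computer-assisted theorem.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Jarn\'{\i}k and Besicovitch, for $\alpha\geq2$ the numbers
that lie within $q^{-\alpha}$ of infinitely many fractions $p/q$ form a set of
Hausdorff dimension $2/\alpha$. This dimension does not drop when countably many
similar copies of the set are intersected. Falconer
\cite{falconerold,falconernew} introduced the classes $\G^s$ to describe such
behaviour.

Persson and Reeve \cite{PR} replaced the fractions by the sums
$\sum_{i=1}^n\omega_i\lambda^i$, where $\omega_i\in\{0,1\}$ and
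$\lambda\in(\frac12,1)$, and studied the set $W_\lambda(\alpha)$ of points that
are within $2^{-\alpha n}$ of such a sum for infinitely many $n$. The size of
this set depends on how much the sums cluster, a question familiar from
Solomyak's work on Bernoulli convolutions \cite{solomyak}. The hardest part of
their theorem says that $W_\lambda(\alpha)$ has the large intersection property
in dimension $1/\alpha$ for almost every $\lambda\in(\frac12,\frac23)$. They
prove it by counting close pairs of intervals at all scales of a Cantor
construction. A second lower bound, valid for every $\lambda$, is obtained
separately, by approximating $\beta$-shifts with subshifts of finite type.

Two further routes to the almost everywhere statement are known. In \cite{PR2},
Persson and Reeve treat almost every $\lambda\in(\frac12,1)$, an extension that
we do not consider here. They use Riesz energies, together with Falconer's
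theory of net measures, Solomyak's $L^2$ theorem, local estimates for the
density of the Bernoulli convolution, and Fourier analysis. Baker
\cite{baker,bakermemoir} proved Khintchine-type theorems for almost every
$\lambda\in(\frac12,0.668)$, which give the statement when combined with a
transference principle for large intersections \cite{durand,persson}. Both
\cite{PR} and Baker's route reach $\frac23$ by means of a computer-assisted
theorem of Shmerkin and Solomyak \cite{SS}.

We prove the theorems of \cite{PR} directly from the definition of $\G^s$,
quoting only two textbook facts about Hausdorff dimension. There are two
simplifications. First, we need not know how the sums of level $n$ are spread
over the interval. It is enough that many of them form a set of bounded energy,
because self-similarity places a copy of that set in every subinterval. This
gives both lower bounds. Second, transversality on $[\frac12,\frac23]$ can be
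reduced to two inequalities at the single point $\frac23$, where it becomes a
small problem about integers.

\section{Notation and Statement of Results}

We use the same definition of the large intersection classes as \cite{PR}. The
length of an interval $J$ is written $|J|$.

\begin{defn}
A $G_\delta$ set $A\subseteq\R$ is in $\G^s$ if $\dimH\bigcap_j f_j(A)\geq s$
for every sequence $(f_j)$ of similarities of $\R$. A subset $A$ of an interval
$I$ is in $\G^s(I)$ if $A+|I|\Z$ is in $\G^s$.
\end{defn}

In particular, a set is in $\G^s(I)$ as soon as it is in $\G^t(I)$ for every
rational $t\in(0,s)$.

For $\lambda\in(\frac12,1)$ and $\alpha>1$, put $L=\lambda/(1-\lambda)$,
$I_\lambda=[0,L]$ and
\begin{gather*}
F_n=\biggl\{\,\sum_{i=1}^n\omega_i\lambda^i:\omega\in\{0,1\}^n\,\biggr\},\\
W_\lambda(\alpha)=\{\,x\in I_\lambda:\dist(x,F_n)<2^{-\alpha n}
\text{ for infinitely many }n\,\}.
\end{gather*}
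Since $L>1$, we have $I_\lambda=\{0,\lambda\}+\lambda I_\lambda$. For all $k$
and $n$, therefore,
\begin{equation}\label{eq:selfsimilar}
I_\lambda=F_k+\lambda^kI_\lambda\qquad\text{and}\qquad
F_{k+n}=F_k+\lambda^kF_n.
\end{equation}

\begin{theorem}[Persson, Reeve]\label{thm:main}
Let $\alpha>1$.
\begin{enumerate}
\item $\dimH W_\lambda(\alpha)\leq\frac1\alpha$ for every
  $\lambda\in(\frac12,1)$.
\item $W_\lambda(\alpha)\in\G^{1/\alpha}(I_\lambda)$ for almost every
  $\lambda\in(\frac12,\frac23)$.
\item $\dimH W_\lambda(\alpha)<\frac1\alpha$ for a dense set of
  $\lambda\in(\frac12,1)$.
\item $W_\lambda(\alpha)\in\G^s(I_\lambda)$, where
  $s=\frac{-\log\lambda}{\alpha\log2}$, for every $\lambda\in(\frac12,1)$.
\item $\dimH W_\lambda(\alpha)=\frac{-\log\lambda}{\alpha\log2}$ for a countably
  infinite set of $\lambda\in(\frac12,1)$.
\end{enumerate}
\end{theorem}

Since $1/\alpha<1$, part (2) is a consequence of the next theorem.

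\begin{theorem}[Persson, Reeve]\label{thm:typical}
If $\alpha>1$ and $0<s\leq\frac1\alpha$, then
\[
\dimH\bigl\{\,\lambda\in(\tfrac12,\tfrac23):
W_\lambda(\alpha)\notin\G^s(I_\lambda)\,\bigr\}\leq s.
\]
\end{theorem}

Throughout, $0<t<1$, and the $t$-energy of a measure $\mu$ is
\[
E_t(\mu)=\iint|x-y|^{-t}\,d\mu(x)\,d\mu(y).
\]
The two facts that we quote concern a Borel set $B\subseteq\R$; see
\cite[Chapter~8]{mattila}.
\begin{itemize}
\item[(E)] If $B$ carries a probability measure of finite $t$-energy, then
  $\dimH B\geq t$.
\item[(F)] If $\dimH B>t$, then $B$ carries a probability measure $\eta$ with
  $\sup_{z\in\R}\int|x-z|^{-t}\,d\eta(x)<\infty$.
\end{itemize}
Fact (F) is a form of Frostman's lemma. For Theorem~\ref{thm:main} alone it is
needed only when $B$ has positive Lebesgue measure, and then normalised Lebesgue
measure on $B$ will do.

Section~\ref{sec:typical} contains the proof of Theorem~\ref{thm:typical},
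including the criterion for membership in $\G^t(I_\lambda)$. We apply the same
criterion to part (4) of Theorem~\ref{thm:main} in Section~\ref{sec:lower}, and
treat parts (1), (3) and (5) in Section~\ref{sec:upper}.

\section{Proof of Theorem \ref{thm:typical}}\label{sec:typical}

We measure the clustering of the sums of level $n$ by
\[
P_n(\lambda,t)=4^{-n}\sum_{\substack{\omega,\kappa\in\{0,1\}^n\\
\omega\neq\kappa}}\biggl|\sum_{i=1}^n(\omega_i-\kappa_i)\lambda^i\biggr|^{-t}
\in[0,\infty].
\]
The first two lemmas show that $P_n(\lambda,t)$ rarely tends to infinity. Let
$\B$ be the set of power series $\sum_{n\geq0}a_nx^n$ with $a_0=1$ and
$a_n\in\{-1,0,1\}$. Shmerkin and Solomyak \cite{SS} showed, by a computer search
through the coefficients, that the least positive double zero of such a series
is $0.66847\ldots$. The part of their result that we need can be checked by
hand.

\begin{lemma}\label{lem:double}
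There are no $f\in\B$ and $x_0\in(0,\frac23]$ with $f(x_0)=f'(x_0)=0$.
\end{lemma}

\begin{proof}
Suppose that there are. Put $q=\frac23$ and $g(x)=xf'(x)-10f(x)$. Summing over
$n\geq1$, we have $\sum q^n=2$, $\sum nq^n=6$ and $\sum n^2q^n=30$, so
$\sum(n-5)^2q^n=20$ and $\sum(n-10)^2q^n=110$. By the Cauchy--Schwarz
inequality, for $0<x\leq q$,
\[
x^6\bigl(x^{-5}g(x)\bigr)'=50+\sum_{n\geq1}(n-5)(n-10)a_nx^n
\geq50-\sqrt{2200}>0.
\]
As $g(x_0)=0$, it follows that $g\geq0$ on $[x_0,q]$. Since also
$(x^{-10}f)'=x^{-11}g$ and $f(x_0)=0$, we get
\begin{equation}\label{eq:endpoint}
f(q)\geq0\qquad\text{and}\qquad g(q)\geq0.
\end{equation}

The inequality $g(q)+5f(q)\geq0$ reads $\sum_{n\geq1}(n-5)a_nq^n\geq5$. But
\[
\sum_{n\geq1}|n-5|q^n=\frac83+\frac43+\frac{16}{27}+\frac{16}{81}+6q^5
=5+\frac{47}{81},
\]
and each of the first three terms exceeds $\frac{47}{81}$. Hence
$a_1=a_2=a_3=-1$. Writing $b_n=1-a_n\in\{0,1,2\}$, we now have
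\[
f(q)=\frac5{27}-\sum_{n\geq4}b_nq^n,\qquad
g(q)=-\frac{20}{27}+\sum_{n\geq4}(10-n)b_nq^n.
\]
Discarding the terms with $n\geq10$ decreases neither expression. After
multiplication by $3^9$, \eqref{eq:endpoint} therefore gives
\[
S:=\sum_{n=4}^9b_nw_n\leq3645,\qquad
T:=\sum_{n=4}^9(10-n)b_nw_n\geq4\cdot3645=14580,
\]
where $(w_4,\dots,w_9)=(3888,\,2592,\,1728,\,1152,\,768,\,512)$.

The bound on $S$ forces $b_4=0$ and $b_5\leq1$, and it is strict because $S$ is
even. If $b_5=0$, then $T\leq4S<14580$. If $b_5=1$, the other terms of $S$ add
up to at most $1053$. So $b_6=b_7=0$, and $(b_8,b_9)$ is $(1,0)$ or $(0,j)$ with
$j\leq2$. Then $T\leq5\cdot2592+2\cdot768=14496$. Both cases contradict the
bound on $T$.
\end{proof}

The next proof is Kaufman's averaging argument \cite{kaufman}. Averaging over
$\lambda$ by transversality goes back to Pollicott and Simon \cite{PS}, and was
applied to finite sums by Benjamini and Solomyak \cite{BS}.

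\begin{lemma}\label{lem:exceptional}
The set $A(t)=\{\,\lambda\in(\frac12,\frac23):P_n(\lambda,t)\to\infty\,\}$ has
Hausdorff dimension at most $t$.
\end{lemma}

\begin{proof}
The set $\B$ is compact under coefficientwise convergence, and $f(x)$ and
$f'(x)$ are continuous functions of $(f,x)\in\B\times[\frac12,\frac23]$. By
Lemma~\ref{lem:double} there is $\delta>0$ such that
$\max\{|f(x)|,|f'(x)|\}\geq2\delta$ for all these $(f,x)$. Since $f'$ and $f''$
are uniformly bounded, we can cut $[\frac12,\frac23]$ into $N$ closed intervals,
independent of $f$, on each of which $f$ and $f'$ vary by at most $\delta$.

On such an interval $J$, either $|f|\geq\delta$ throughout or $|f'|\geq\delta$
throughout. If $z$ minimises $|f|$ on $J$, then
\begin{equation}\label{eq:linear}
2|f(\lambda)|\geq\delta|\lambda-z|\qquad\text{for all }\lambda\in J.
\end{equation}
This is clear in the first case. In the second it follows from
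$2|f(\lambda)|\geq|f(\lambda)-f(z)|$ and the mean value theorem.

Suppose that the Borel set $A(t)$ has dimension greater than $t$, and take a
measure $\eta$ on it as in (F). Applying \eqref{eq:linear} on each of the $N$
intervals, we find a constant $C$ with $\int|f|^{-t}\,d\eta\leq C$ for all
$f\in\B$. A proportion $2^{-k}$ of the pairs $(\omega,\kappa)$ first differ in
place $k$. For such a pair,
$\sum_i(\omega_i-\kappa_i)\lambda^i=\pm\lambda^kf(\lambda)$ with $f\in\B$. As
$\lambda>\frac12$,
\[
\int P_n(\lambda,t)\,d\eta(\lambda)\leq C\sum_{k=1}^\infty2^{-k}2^{kt}<\infty
\]
for all $n$. This contradicts Fatou's lemma, since $P_n\to\infty$ on $A(t)$.
\end{proof}

We turn to large intersections. For an open set $V\subseteq\R$, let $\M(V)$ be
the set of probability measures with bounded density and compact support in $V$.
Since $t<1$, they all have finite $t$-energy.

\begin{defn}
An open set $U\subseteq\R$ is \emph{$t$-ample} if there is a constant $C$ such
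that for every sufficiently short open interval $J$, some $\nu\in\M(U\cap J)$
satisfies $E_t(\nu)\leq C|J|^{-t}$.
\end{defn}

Similarities map $t$-ample sets to $t$-ample sets. To intersect such sets we
move a measure into each of them in turn, at almost no cost in energy. Kleptsyn
and Quintino \cite{KQ}, extending an idea of Ursell, use this scheme for
logarithmic capacity. Persson \cite{persson} splits a Riesz energy in a similar
way.

\begin{lemma}\label{lem:ample}
If $U_1,U_2,\dots$ are $t$-ample, then $\dimH\bigcap_jU_j\geq t$.
\end{lemma}

\begin{proof}
Let $U$ be $t$-ample, $V$ open, $\mu\in\M(V)$ and $\varepsilon>0$. We claim that
some $\nu\in\M(V\cap U)$ satisfies $E_t(\nu)\leq E_t(\mu)+\varepsilon$.

Partition $\R$ into intervals $J$ of length $\delta$. For small $\delta$, the
finitely many $J$ with $\mu(J)>0$ lie in $V$. Let $J^*$ be the open middle third
of $J$, choose $\nu_J\in\M(U\cap J^*)$ with $E_t(\nu_J)\leq C(\delta/3)^{-t}$,
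and put
\[
\nu=\sum_J\mu(J)\,\nu_J\in\M(V\cap U).
\]
If $J\neq K$, the distance $d$ between $J^*$ and $K^*$ is at least $2\delta/3$,
and $|x-y|\leq d+4\delta/3\leq3d$ for all $x\in J$ and $y\in K$. Hence
\[
E_t(\nu)\leq C\Bigl(\frac\delta3\Bigr)^{-t}\sum_J\mu(J)^2+
\iint\max\Bigl\{\frac{|x-y|}3,\,|x-y|-\frac{4\delta}3\Bigr\}^{-t}
d\mu(x)\,d\mu(y).
\]
The first term is $O(\delta^{1-t})$, because $\mu$ has bounded density. The
second tends to $E_t(\mu)$ as $\delta\to0$, by dominated convergence. This
proves the claim.

Start with $V_0=(0,1)$ and any $\mu_0\in\M(V_0)$. For $j\geq1$, use the claim to
choose $\mu_j\in\M(V_{j-1}\cap U_j)$ with $E_t(\mu_j)\leq E_t(\mu_{j-1})+2^{-j}$.
Then let $V_j$ be an open neighbourhood of the support of $\mu_j$ with
$\overline{V_j}\subseteq V_{j-1}\cap U_j$. A weak limit point of $(\mu_j)$ is a
probability measure on $\bigcap_j\overline{V_j}\subseteq\bigcap_jU_j$. Its
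energy is at most $E_t(\mu_0)+1$, since $|x-y|^{-t}$ is an increasing limit of
bounded continuous functions. Now apply (E).
\end{proof}

\begin{prop}\label{prop:criterion}
Let $\lambda\in(\frac12,1)$ and $\alpha>1$. Suppose that, along an infinite
sequence of $n$, there are non-empty sets $X_n\subseteq F_n$ with
\[
\frac1{(\#X_n)^2}\sum_{\substack{x,y\in X_n\\x\neq y}}|x-y|^{-t}\leq C
\qquad\text{and}\qquad\frac{2^{\alpha tn}}{\#X_n}\to0,
\]
where $C$ is a constant. Then $W_\lambda(\alpha)\in\G^t(I_\lambda)$.
\end{prop}

\begin{proof}
Consider the open sets
\[
U_m=\{\,x\in(0,L):\dist(x,F_n)<2^{-\alpha n}\text{ for some }n\geq m\,\}+L\Z.
\]
Then $W_\lambda(\alpha)+L\Z=L\Z\cup\bigcap_mU_m$, which is a $G_\delta$ set. It
suffices to show that each $U_m$ is $t$-ample, since for any similarities $f_j$
we can then apply Lemma~\ref{lem:ample} to the countably many sets $f_j(U_m)$.

Let $J$ be an open interval with $|J|\leq L$. After discarding at most half of
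$J$ and translating by a multiple of $L$, we may assume that $J\subseteq(0,L)$.
Choose $k\geq1$ with $\lambda|J|/2\leq\lambda^kL<|J|/2$. By
\eqref{eq:selfsimilar}, the midpoint of $J$ lies in $a+\lambda^kI_\lambda$ for
some $a\in F_k$. This closed interval is contained in $J$.

Take $n\geq m$ in the given sequence and put $\rho=2^{-\alpha(k+n)-1}$. Let
$\nu$ be the distribution of
\[
a+\lambda^kx+\rho u,
\]
where $x\in X_n$ and $u\in[0,1]$ are independent and uniformly distributed. The
points $a+\lambda^kx$ lie in $F_{k+n}$ and in $a+\lambda^kI_\lambda$, so
$\nu\in\M(U_m\cap J)$ when $n$ is large.

With $c=4/(1-t)$ we have, for every real $d$,
\[
\int_0^1\!\!\int_0^1|d+\rho(u-v)|^{-t}\,du\,dv\leq c\max\{\rho,|d|\}^{-t}.
\]
Indeed, the inner integral never exceeds $2\rho^{-t}/(1-t)$, which is enough
when $|d|\leq2\rho$, and otherwise the integrand is at most $2|d|^{-t}$.
Averaging over $d=\lambda^k(x-y)$ with $x,y\in X_n$, we obtain
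\[
E_t(\nu)\leq\frac{c\rho^{-t}}{\#X_n}+cC\lambda^{-kt}.
\]
Since $k$ is fixed, the first term tends to zero along the sequence. So for
large $n$,
\[
E_t(\nu)\leq c(C+1)\lambda^{-kt}\leq c(C+1)(2L/\lambda)^t\,|J|^{-t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:typical}]
Let $0<t<s$ and $\lambda\in(\frac12,\frac23)\setminus A(t)$. Then
$P_n(\lambda,t)$ is bounded along a subsequence. For those $n$ the $2^n$ sums
are distinct, so $\#F_n=2^n$. As $\alpha t<1$, Proposition~\ref{prop:criterion}
applies with $X_n=F_n$ and gives $W_\lambda(\alpha)\in\G^t(I_\lambda)$. The set
in the theorem is therefore contained in the union of the $A(t)$ over rational
$t\in(0,s)$. By Lemma~\ref{lem:exceptional}, this union has dimension at most
$s$.
\end{proof}

\section{Separated sums and a uniform lower bound}\label{sec:lower}

For any $\lambda$ we can select about $\lambda^{-n}$ well separated sums of
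level $n$, and this is enough for the uniform bound.

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
Let $0<t<\frac{-\log\lambda}{\alpha\log2}$. For large $n$, put $h=\lambda^nL$
and $N=\lfloor\lambda^{-n}/2\rfloor$. If $1\leq j\leq N$, then
$2jh\in I_\lambda$, so by \eqref{eq:selfsimilar} there is a point
$x_j\in F_n\cap[(2j-1)h,2jh]$. These points satisfy $|x_i-x_j|\geq|i-j|h$, and
hence
\[
\frac1{N^2}\sum_{i\neq j}|x_i-x_j|^{-t}\leq\frac2N\sum_{l=1}^N(lh)^{-t}
\leq\frac{2(Nh)^{-t}}{1-t}.
\]
This is bounded, because $Nh\to L/2$. Also $2^{\alpha tn}/N\to0$, because
$2^{\alpha t}\lambda<1$. Proposition~\ref{prop:criterion} with
$X_n=\{x_1,\dots,x_N\}$ gives $W_\lambda(\alpha)\in\G^t(I_\lambda)$ for every
such $t$, as required.
\end{proof}

\section{Counting sums and upper bounds}\label{sec:upper}

This section follows \cite{PR}, except that a recurrence replaces their
eigenvector calculation in part (5).

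\begin{lemma}\label{lem:cover}
If $\theta>1$ and $\#F_n=O(\theta^n)$, then
$\dimH W_\lambda(\alpha)\leq\frac{\log\theta}{\alpha\log2}$.
\end{lemma}

\begin{proof}
For every $m$, the intervals of radius $2^{-\alpha n}$ about the points of
$F_n$, $n\geq m$, cover $W_\lambda(\alpha)$. If $2^{\alpha s}>\theta$, then
$\sum_{n\geq m}\#F_n\,2^{-\alpha sn}\to0$ as $m\to\infty$, so
$W_\lambda(\alpha)$ has zero $s$-dimensional Hausdorff measure.
\end{proof}

Taking $\theta=2$ proves Theorem~\ref{thm:main} (1). The remaining parts come
from coincidences among the sums.

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $\frac12<\lambda_0<\lambda_1<1$. Since $1\in I_{\lambda_0}$, repeated use of
\eqref{eq:selfsimilar} gives $1=\sum_{i\geq1}\omega_i\lambda_0^i$ with
$\omega_i\in\{0,1\}$. For large $m$, the polynomial
$p(x)=\sum_{i=1}^{m-1}\omega_ix^i$ satisfies $p(\lambda_0)\leq1<p(\lambda_1)$,
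so $p(\lambda)=1$ for some $\lambda\in[\lambda_0,\lambda_1)$. For this $\lambda$
the words $10\cdots0$ and $0\omega_1\cdots\omega_{m-1}$ have the same sum, and
thus $\#F_m\leq2^m-1$. By \eqref{eq:selfsimilar},
$\#F_n\leq(2^m-1)^{\lceil n/m\rceil}$. Hence Lemma~\ref{lem:cover} applies with
$\theta=(2^m-1)^{1/m}<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (5)]
For each $m\geq2$, the equation $\lambda+\dots+\lambda^m=1$ has a root
$\lambda\in(\frac12,1)$, and different $m$ give different roots. For this
$\lambda$, replacing a subword $01^m$ by $10^m$ does not change the sum of a
word. So the lexicographically largest word representing a given point of $F_n$
does not contain $01^m$. It therefore consists of a possibly empty run of ones,
followed by a concatenation of blocks from $\{0,01,\dots,01^{m-1}\}$.

Let $c_j$ be the number of such concatenations of length $j$, with $c_0=1$ and
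$c_j=0$ for $j<0$. Then $c_j=c_{j-1}+\dots+c_{j-m}$ for $j\geq1$, and induction
gives $c_j\leq\lambda^{-j}(\lambda+\dots+\lambda^m)=\lambda^{-j}$. Hence
\[
\#F_n\leq c_0+\dots+c_n\leq\frac{\lambda^{-n}}{1-\lambda}.
\]
Lemma~\ref{lem:cover} gives
$\dimH W_\lambda(\alpha)\leq\frac{-\log\lambda}{\alpha\log2}$, and part (4)
gives the reverse inequality.
\end{proof}

\end{document}
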